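\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Metastability of condensed zero range processes]{A short proof
of the metastability of condensed zero range processes on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be the jump rates of an irreducible random walk on a finite
set, and let $\alpha>1$. Consider $N$ particles on this set, where a
site $x$ holding $k$ particles sends one of them to $y$ at rate
$g(k)r(x,y)$, with $g(1)\cdots g(k)=k^\alpha$. For reversible walks,
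Beltr\'an and Landim proved that on the time scale $N^{1+\alpha}$ the
condensate moves as a Markov chain with rates proportional to the
capacities of the walk. We give a short, self-contained proof of their
theorem and of their capacity asymptotics. It rests on a test function
given by a closed formula and on a single estimate, obtained from a
telescoping sum and dominated convergence. Reversibility is not used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $S$ be a finite set, let $r$ be the jump rates of an irreducible
random walk on $S$ with stationary distribution $m$, and let
$\alpha>1$. In the zero range process studied here, a site $x$ holding
$k\ge1$ particles sends one of them to $y$ at rate $g(k)r(x,y)$, where
$g(1)=1$ and $g(k)=(k/(k-1))^\alpha$ for $k\ge2$. When the number $N$
of particles is large, nearly all of them gather at one of the sites
where $m$ is maximal. This is called condensation; see \cite{eh} for
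the physical background and \cite{jmp,gss} for the stationary theory.

Beltr\'an and Landim \cite{bl12} described the motion of the
condensate when the walk is reversible. On the time scale
$N^{1+\alpha}$ it becomes a Markov chain, whose rates are proportional
to the capacities of the walk between pairs of sites. Their proof
estimates the capacities between the metastable sets from below and
from above. The upper bound glues local approximations of the
equilibrium potential by means of cutoffs and a partition of unity.
These estimates are then inserted in the martingale theory of
\cite{bl10}.

Several extensions and other proofs have appeared since. Landim
\cite{l14} treated the totally asymmetric process for $\alpha>3$, and
Seo \cite{seo} treated general walks for $\alpha>2$, both through
variational principles for non-reversible capacities. Oh and
Rezakhanlou \cite{or} avoided sharp capacity estimates by studying a
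Poisson equation. Landim, Marcondes and Seo \cite{lms25} characterized
metastability by a property of resolvent equations, and applied this
to symmetric walks with $\alpha=1$; see also \cite{lms23}. The closest
work to ours is that of Kim and Lee \cite{kl}. They combine the
resolvent theorem of \cite{lms25} with the $H^1$-approximation method
of Kim and Seo \cite{ks} to treat a two-species process, not
necessarily reversible, for all $\alpha>1$ and wells of logarithmic
size.

In this article we prove the two theorems of \cite{bl12}, under the
original hypotheses on the wells, from elementary facts about finite
Markov chains and weak convergence. There are two simplifications.
First, the test function is given on the whole configuration space by
one formula, \eqref{phi} below. No gluing is involved, there is no
second limit to take after $N\to\infty$, and the error is controlled
by one application of dominated convergence. Second, the resulting
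estimate, Proposition \ref{key}, gives directly the joint law of the
time spent in a well and of the next well visited, and convergence in
the Skorokhod topology follows from this. We therefore need no
tightness argument, no martingale problem and no general theorem on
metastability. The same estimate gives the capacities, without
separate upper and lower bounds.

Several ingredients are borrowed. The shape of the equilibrium
potential when two sites are macroscopically occupied, the change of
variables \eqref{form} and the path argument of Lemma \ref{path} come
from \cite{bl12}; the bilinear version of \eqref{form} is in
\cite{seo}. The idea of testing a linear equation against an
approximate equilibrium potential, that of the adjoint dynamics in the
non-reversible case, is due to earlier authors
\cite{or,ls,ks,lms23,kl}. Describing metastability by exit laws is
classical \cite{cgov,bl10}. To our knowledge, the formula \eqref{phi}
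and the short argument which it permits are new.

Reversibility would save only a couple of lines, so we do not assume
it. The condition $\alpha>1$, on the other hand, is essential to the
argument. It makes the stationary weights summable, and it prevents
the terms of the test function from interfering with each other.

\section{Notation and results}
\label{sec2}

Consider an irreducible Markov chain on a finite set, with generator
$L$ and stationary distribution $\pi$. Its Dirichlet form is
\[
D(F,G)=-\sum_i\pi(i)\,F(i)\,(LG)(i)\;,\qquad D(F)=D(F,F)\;.
\]
Let $T_A$ be the hitting time of a set $A$. For disjoint nonempty sets
$A$, $B$, the equilibrium potential is $h(i)=P_i[T_A<T_B]$, and the
capacity is $\Cap(A,B)=D(h)$, as in \cite{gl}. Since $Lh=0$ outside
$A\cup B$,
\begin{equation}
\label{cap}
\Cap(A,B)=D(h)=D(V,h)\quad\text{if $V=1$ on $A$ and $V=0$ on $B$}\;.
\end{equation}
For a reversible chain this gives $D(V)=D(h)+D(V-h)$. Hence
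$\Cap(A,B)$ is then the minimum of $D(V)$ over such functions $V$,
which is the definition used in \cite{bl12}.

Fix $\alpha>1$ and an irreducible random walk with rates $r$ on a set
$S$ with $\kappa$ elements. Write $m$, $D_S$ and $\Cap_S$ for its
stationary distribution, Dirichlet form and capacity. Let
\[
M_\star=\max_{x\in S}m(x)\;,\qquad m_\star=m/M_\star\;,\qquad
S_\star=\{x\in S:m_\star(x)=1\}\;,
\]
and assume throughout that $\kappa_\star=|S_\star|\ge2$.

Let $\bb N=\{0,1,\dots\}$. For $\eta\in\bb N^S$ put
$|\eta|=\sum_z\eta_z$, and let $E_N=\{\eta\in\bb N^S:|\eta|=N\}$. The
configuration with a single particle, placed at $z$, is denoted by
$\mf d_z$. Set $a(0)=1$, $g(0)=0$, and $a(k)=k^\alpha$,
$g(k)=a(k)/a(k-1)$ for $k\ge1$. The zero range process $\eta^N(t)$ is
the irreducible chain on $E_N$ with generator
\[
(L_NF)(\eta)=\sum_{z,v\in S}g(\eta_z)\,r(z,v)\,
\{F(\eta-\mf d_z+\mf d_v)-F(\eta)\}\;.
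\]
Its stationary distribution (see Section \ref{sec4}) is
\[
\mu_N(\eta)=\frac{N^\alpha}{Z_N}\,w(\eta)\;,\qquad
w(\eta)=\prod_{z\in S}\frac{m_\star(z)^{\eta_z}}{a(\eta_z)}\;,
\]
where $Z_N$ is the normalizing constant. We write $D_N$ and $\Cap_N$
for its Dirichlet form and capacity, and ${\bf P}^N_\eta$,
${\bf E}^N_\eta$ for probability and expectation when it starts from
$\eta$.

Let $\ell_N$ and $b_N(z)$, $z\in S\setminus S_\star$, be sequences
such that
\begin{equation}
\label{seq}
\ell_N\to\infty\;,\qquad\ell_N/N\to0\;,\qquad b_N(z)\to\infty\;.
\end{equation}
The well of a site $x\in S_\star$ is
\[
\ms E^x_N=\big\{\eta\in E_N:\eta_x\ge N-\ell_N\,,\;
\eta_z\le b_N(z)\text{ for all }z\notin S_\star\big\}\;.
\]
We always take $N$ so large that $1\le\ell_N<N/2$ and $b_N(z)\ge0$.
The wells are then disjoint, and $N\mf d_x\in\ms E^x_N$. For
$A\subset S_\star$ let $\ms E_N(A)=\bigcup_{x\in A}\ms E^x_N$, and put
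$\breve{\ms E}^x_N=\ms E_N(S_\star\setminus\{x\})$ and
$\Delta_N=E_N\setminus\ms E_N(S_\star)$. Finally, let
\[
\Gamma(\alpha)=\sum_{k\ge0}\frac1{a(k)}\;,\qquad
I_\alpha=\int_0^1t^\alpha(1-t)^\alpha\,dt\;,\qquad
R(x,y)=\frac{\Cap_S(x,y)}{M_\star\,\Gamma(\alpha)\,I_\alpha}
\]
for distinct $x,y\in S_\star$.

\begin{theorem}
\label{t1}
Assume \eqref{seq}. For every partition of $S_\star$ into two nonempty
sets $S^1_\star$ and $S^2_\star$,
\[
\lim_{N\to\infty}N^{1+\alpha}\,
\Cap_N\big(\ms E_N(S^1_\star),\ms E_N(S^2_\star)\big)
=\frac1{\kappa_\star}\sum_{x\in S^1_\star}\sum_{y\in S^2_\star}R(x,y)\;.
\]
\end{theorem}

To follow the condensate, stop the clock while the process is in
$\Delta_N$. More precisely, let
\[
\mc T_t=\int_0^t{\bf 1}\{\eta^N(s)\notin\Delta_N\}\,ds\;,\qquad
\mc S_t=\sup\{s\ge0:\mc T_s\le t\}\;,
\]
and let $X^N_t$ be the site $x\in S_\star$ for which
$\eta^N(\mc S_t)\in\ms E^x_N$. Denote by $\bb P_x$ the law of the
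Markov chain on $S_\star$ with jump rates $R$, started from $x$.

\begin{theorem}
\label{t2}
Assume \eqref{seq} and
\begin{equation}
\label{size}
\lim_{N\to\infty}\frac{\ell_N^{\,1+\alpha(\kappa-1)}}{N^{1+\alpha}}
\prod_{z\in S\setminus S_\star}m_\star(z)^{-b_N(z)}=0\;.
\end{equation}
Then the following hold for every $x\in S_\star$.
\begin{enumerate}
\item[({\bf M1})] $\displaystyle\lim_{N\to\infty}\,
\min_{\eta,\xi\in\ms E^x_N}
{\bf P}^N_\eta\big[T_{\{\xi\}}<T_{\breve{\ms E}^x_N}\big]=1$.
\item[({\bf M2})] If $\xi_N\in\ms E^x_N$ for all $N$, the law of
$\{X^N_{tN^{1+\alpha}}:t\ge0\}$ under ${\bf P}^N_{\xi_N}$ converges to
$\bb P_x$ in the Skorokhod topology of $D(\bb R_+,S_\star)$.
\item[({\bf M3})] For all $T>0$,
\[
\lim_{N\to\infty}\,\max_{\eta\in\ms E^x_N}{\bf E}^N_\eta\Big[
\int_0^T{\bf 1}\{\eta^N(sN^{1+\alpha})\in\Delta_N\}\,ds\Big]=0\;.
\]
\end{enumerate}
\end{theorem}

For reversible walks, these are the two main theorems of \cite{bl12}.
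Sections \ref{sec3} and \ref{sec4} contain three elementary lemmata.
The main estimate is proved in Section \ref{sec5}, and the theorems
are deduced from it in Section \ref{sec6}.

Condition \eqref{seq} is in force from now on. The letter $C$ denotes
constants which depend only on $S$, $r$ and $\alpha$. The symbol
$o(1)$ denotes quantities which vanish as $N\to\infty$, uniformly in
the functions and configurations involved.

\section{The stationary measure}
\label{sec3}

Let $\Omega_x$ be the set of $\zeta\in\bb N^S$ with $\zeta_x=0$, and
let $\Omega_{xy}=\Omega_x\cap\Omega_y$. For $\zeta\in\Omega_x$ with
$|\zeta|\le N$, let
\[
\zeta^x=\zeta+(N-|\zeta|)\,\mf d_x\in E_N\;.
\]
Since $\alpha>1$, the total weight $W=\sum_{\zeta\in\bb N^S}w(\zeta)$
is finite. Since $w$ is a product, for distinct $x,y\in S_\star$,
\begin{equation}
\label{mass}
\sum_{\zeta\in\Omega_x}w(\zeta)=\frac W{\Gamma(\alpha)}\;,\qquad
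\sum_{\zeta\in\Omega_{xy}}w(\zeta)=\frac W{\Gamma(\alpha)^2}\;.
\end{equation}

\begin{lemma}
\label{vertex}
As $N\to\infty$, $Z_N\to\kappa_\star W/\Gamma(\alpha)$ and
$\mu_N(\ms E^x_N)\to1/\kappa_\star$ for all $x\in S_\star$. In
particular, $\mu_N(\Delta_N)\to0$.
\end{lemma}

\begin{proof}
Partition $E_N$ into sets $A^x_N$, $x\in S$, according to the most
occupied site, with ties broken arbitrarily. If $\zeta^x\in A^x_N$,
then $N-|\zeta|\ge N/\kappa$, so that
\[
N^\alpha w(\zeta^x)=\frac{N^\alpha}{a(N-|\zeta|)}\,
m_\star(x)^{N-|\zeta|}\,w(\zeta)\le\kappa^\alpha\,w(\zeta)\;.
\]
For fixed $\zeta\in\Omega_x$, we have $\zeta^x\in A^x_N$ for large
$N$, and $N^\alpha w(\zeta^x)\to w(\zeta){\bf 1}\{x\in S_\star\}$. By
dominated convergence and \eqref{mass},
\[
Z_N\,\mu_N(A^x_N)\longrightarrow
{\bf 1}\{x\in S_\star\}\,W/\Gamma(\alpha)\;.
\]
Summing over $x$ gives the limit of $Z_N$. For $x\in S_\star$, the
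same argument applies to the subset $\ms E^x_N$ of $A^x_N$, which by
\eqref{seq} also contains $\zeta^x$ for each fixed $\zeta$ and large
$N$.
\end{proof}

The next lemma is the analogous statement for the two most occupied
sites. For $\xi\in E_{N-1}$, let $\delta(\xi)=1-\max_z\xi_z/N$, and
note that $1/N\le\delta(\xi)\le1$.

\begin{lemma}
\label{edge}
Suppose that the functions $e_N:E_{N-1}\to\bb R_+$ satisfy
\begin{enumerate}
\item[(a)] $e_N(\xi)\le C\,\delta(\xi)^\alpha$;
\item[(b)] $\max\{e_N(\xi):\xi_p+\xi_q\ge N-k\}\to0$ for all $k\ge1$
and all distinct $p,q\in S_\star$.
\end{enumerate}
Then $N^{2\alpha-1}\sum_{\xi\in E_{N-1}}w(\xi)\,e_N(\xi)^2\to0$.
\end{lemma}

\begin{proof}
Given $\xi$, let $p$ and $q$ be its most occupied and second most
occupied sites, and let $\zeta\in\Omega_{pq}$ agree with $\xi$ at the
other sites. Then
\[
N\le1+\kappa\,\xi_p\;,\qquad
N\delta(\xi)=N-\xi_p\le1+\kappa\,\xi_q\;.
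\]
Hence $N^{2\alpha}e_N(\xi)\le C\,a(\xi_p)\,a(\xi_q)$ by (a). The
quantity to be estimated is therefore at most
\[
C\sum_{p\ne q}\,\sum_{\zeta\in\Omega_{pq}}w(\zeta)\,\Big\{\frac1N
\sum_\xi m_\star(p)^{\xi_p}\,m_\star(q)^{\xi_q}\,e_N(\xi)\Big\}\;,
\]
where the last sum runs over the configurations $\xi\in E_{N-1}$ which
agree with $\zeta$ outside $\{p,q\}$. There are at most $N$ of them,
so the expression in braces is bounded by $C$. For fixed $p$, $q$,
$\zeta$ it tends to zero. This follows from (b) if $p,q\in S_\star$,
and otherwise the last sum is bounded by a convergent geometric
series. Dominated convergence completes the proof.
\end{proof}

\section{The Dirichlet form}
\label{sec4}

The form $D_S(f,h)$ does not change when constants are added to $f$ or
to $h$, and $D_S(f)=\frac12\sum_{z,v}m(z)r(z,v)\{f(v)-f(z)\}^2$. By
irreducibility,
\begin{equation}
\label{walk}
\max_{z,v}|f(z)-f(v)|\le C\,D_S(f)^{1/2}\;,\quad\text{and so}\quad
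|D_S(h,f)|\le C\,\|h\|_\infty\,D_S(f)^{1/2}\;.
\end{equation}

For $F:E_N\to\bb R$ and $\xi\in E_{N-1}$, define $F_\xi:S\to\bb R$ by
$F_\xi(z)=F(\xi+\mf d_z)$. Since
$w(\xi+\mf d_z)\,g(\xi_z+1)=m_\star(z)\,w(\xi)$, the substitution
$\eta=\xi+\mf d_z$ gives
\begin{equation}
\label{form}
\begin{split}
\mc D_N(G,F)&:=-N^{1+\alpha}\sum_{\eta\in E_N}
\mu_N(\eta)\,G(\eta)\,(L_NF)(\eta)\\
&\phantom{:}=\frac{N^{1+2\alpha}}{M_\star Z_N}\sum_{\xi\in E_{N-1}}
w(\xi)\,D_S(G_\xi,F_\xi)\;.
\end{split}
\end{equation}
The choice $G=1$ shows that $\mu_N$ is indeed stationary. Thus
$\mc D_N=N^{1+\alpha}D_N$, and we write $\mc D_N(F)=\mc D_N(F,F)$.

\begin{lemma}
\label{path}
For $x\in S_\star$, $F:E_N\to\bb R$ and $\zeta\in\Omega_x$ with
$|\zeta|\le N$,
\begin{equation}
\label{path1}
|F(\zeta^x)-F(N\mf d_x)|^2\le
\frac{C\,|\zeta|}{w(\zeta)\,N^{1+\alpha}}\,\mc D_N(F)\;.
\end{equation}
In particular, if \eqref{size} holds, then
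\begin{equation}
\label{flat}
\max_{\eta\in\ms E^x_N}|F(\eta)-F(N\mf d_x)|\le
o(1)\,\mc D_N(F)^{1/2}\;.
\end{equation}
\end{lemma}

\begin{proof}
Go from $\zeta^x$ to $N\mf d_x$ in $|\zeta|$ steps, each of which
places one more particle at $x$. The $j$-th step leads from
$\xi^j+\mf d_{z_j}$ to $\xi^j+\mf d_x$, for some $z_j\ne x$ and
$\xi^j\in E_{N-1}$. The $\xi^j$ are distinct, because $\xi^j_x$
increases with $j$. Moreover $N^\alpha w(\xi^j)\ge w(\zeta)$, because
$\xi^j_z\le\zeta_z$ for $z\ne x$, $w$ is nonincreasing in each
coordinate, and $m_\star(x)=1$. By the Cauchy--Schwarz inequality and
\eqref{walk}, the left side of \eqref{path1} is at most
\[
C\,|\zeta|\sum_jD_S(F_{\xi^j})\le\frac{C\,|\zeta|}{w(\zeta)}\,
N^\alpha\sum_{\xi\in E_{N-1}}w(\xi)\,D_S(F_\xi)\;.
\]
As $Z_N$ is bounded, \eqref{path1} follows from \eqref{form}. If
$\zeta^x\in\ms E^x_N$, then $|\zeta|\le\ell_N$ and
$w(\zeta)^{-1}\le\ell_N^{\alpha(\kappa-1)}\prod_{z\notin S_\star}
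m_\star(z)^{-b_N(z)}$, which gives \eqref{flat}.
\end{proof}

\section{The test function}
\label{sec5}

This section is devoted to the following estimate, which does not
require \eqref{size}.

\begin{proposition}
\label{key}
For each $x\in S_\star$ there are functions $V^x_N:E_N\to\bb R$, equal
to $1$ on $\ms E^x_N$ and to $0$ on $\breve{\ms E}^x_N$, such that for
all $F:E_N\to[0,1]$,
\[
\mc D_N(V^x_N,F)=\frac1{\kappa_\star}\sum_{y\in S_\star\setminus\{x\}}
R(x,y)\,\{F(N\mf d_x)-F(N\mf d_y)\}
+o(1)\,\big\{1+\mc D_N(F)^{1/2}\big\}\;.
\]
\end{proposition}

Fix $x\in S_\star$. In this section, $y$ always ranges over
$S_\star\setminus\{x\}$. Let $h_y:S\to[0,1]$ be the equilibrium
potential between $x$ and $y$ for the time-reversed walk, whose
generator is the adjoint in $L^2(m)$ of the original one. Thus
$h_y(x)=1$ and $h_y(y)=0$. We claim that for all $f:S\to\bb R$,
\begin{equation}
\label{harm}
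D_S(h_y,f)=\Cap_S(x,y)\,\{f(x)-f(y)\}\;.
\end{equation}
Indeed, $h_y$ is harmonic for the adjoint outside $\{x,y\}$, so the
left side is a linear combination of $f(x)$ and $f(y)$. It vanishes
for constant $f$, so it is a multiple of $f(x)-f(y)$. To identify the
factor, take for $f$ the equilibrium potential of the original walk
and use \eqref{cap}.

We look for a function $V$ such that $V_\xi$ is, up to an additive
constant, nearly proportional to $\sum_ya(\xi_x)a(\xi_y)h_y$. In
\eqref{form}, the factor $a(\xi_x)a(\xi_y)$ will then cancel the
weights of the sites $x$ and $y$, and \eqref{harm} will leave a
telescoping sum.

For $\epsilon\ge0$ let $\rho_\epsilon(t)=\max\{t-\epsilon,0\}^\alpha$,
and for $u\in[0,1]^S$ define
\begin{equation}
\label{phi}
\Phi_\epsilon(u)=\int_0^{u_x}\rho_\epsilon(t)\,\rho_\epsilon(1-t)\,dt
\;+\;\sum_y\rho_\epsilon(u_x)\,\rho_\epsilon(u_y)
\sum_{v\in S\setminus\{x,y\}}h_y(v)\,u_v\;.
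\end{equation}
Put $\epsilon_N=\ell_N/N$ and
\[
V^x_N(\eta)=\frac{\Phi_{\epsilon_N}(\eta/N)}{J_N}\;,\qquad
J_N=\int_0^1\rho_{\epsilon_N}(t)\,\rho_{\epsilon_N}(1-t)\,dt\;.
\]
Note that $J_N\to I_\alpha$. If $\eta_x\le\ell_N$, both terms of
\eqref{phi} vanish at $u=\eta/N$, $\epsilon=\epsilon_N$. If
$\eta_x\ge N-\ell_N$, the first equals $J_N$ and the second vanishes.
Hence $V^x_N$ takes the required values on the wells.

For $\xi\in E_{N-1}$, define the error $\theta_\xi:S\to\bb R$ by
\begin{equation}
\label{err}
N\Big\{\Phi_{\epsilon_N}\Big(\frac{\xi+\mf d_z}N\Big)
-\Phi_{\epsilon_N}\Big(\frac\xi N\Big)\Big\}
=\sum_y\frac{a(\xi_x)\,a(\xi_y)}{N^{2\alpha}}\,h_y(z)+\theta_\xi(z)\;.
\end{equation}

\begin{lemma}
\label{grad}
The functions $e_N(\xi)=\|\theta_\xi\|_\infty$ satisfy conditions
{\rm (a)} and {\rm (b)} of Lemma \ref{edge}.
\end{lemma}

\begin{proof}
Since $\alpha>1$, the gradient of $\Phi_\epsilon$ exists and is
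jointly continuous in $(\epsilon,u)$. Using $h_y(y)=0$, write
$\partial_z\Phi_\epsilon=A_z+B_z$, where
\begin{gather*}
A_x=\rho_\epsilon(u_x)\,\rho_\epsilon(1-u_x)\;,\qquad
A_z=\sum_y\rho_\epsilon(u_x)\,\rho_\epsilon(u_y)\,h_y(z)
\quad\text{for }z\ne x\;,\\
B_z=\sum_y\sum_{v\ne x,y}h_y(v)\,u_v\,
\partial_z\big[\rho_\epsilon(u_x)\,\rho_\epsilon(u_y)\big]\;.
\end{gather*}
Each term of $B_z$ is bounded by $\alpha\,u_x^{\alpha-1}u_y^\alpha u_v$
or by $\alpha\,u_x^\alpha u_y^{\alpha-1}u_v$, and the three sites $x$,
$y$, $v$ are distinct. By the mean value theorem, the left side of
\eqref{err} equals $\partial_z\Phi_{\epsilon_N}(u)$ for some point $u$
of the segment joining $\xi/N$ to $(\xi+\mf d_z)/N$.

We prove (a). Write $\delta=\delta(\xi)$. The coordinates of $u$ add
up to at most $1$, and one of them is at least $1-\delta$. Hence all
the others are at most $\delta$, and $\min\{u_x,1-u_x\}\le\delta$.
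This gives $|A_z|\le C\delta^\alpha$. It also gives
$|B_z|\le C\delta^\alpha$, because any two of the exponents
$\alpha-1$, $\alpha$, $1$ add up to at least $\alpha$. Finally, one of
$\xi_x$, $\xi_y$ is at most $N\delta$, and $N\delta\ge1$, so that
$a(\xi_x)a(\xi_y)\le N^{2\alpha}\delta^\alpha$.

We prove (b). Fix distinct $p,q\in S_\star$. Let $\bar u\in[0,1]^S$
vanish outside $\{p,q\}$ and satisfy $\bar u_p+\bar u_q=1$. We claim
that
\begin{equation}
\label{onedge}
\partial_z\Phi_0(\bar u)=\sum_y(\bar u_x\bar u_y)^\alpha\,h_y(z)\;,
\qquad z\in S\;.
\end{equation}
Among any three coordinates of $\bar u$ one is zero, and $\alpha>1$.
Hence $B_z=0$, which proves \eqref{onedge} for $z\ne x$. For $z=x$,
both sides vanish if $\bar u_x=0$. Otherwise $x\in\{p,q\}$, and both
sides equal $\bar u_x^\alpha(1-\bar u_x)^\alpha$.

Now if $\xi_p+\xi_q\ge N-k$, then $\xi/N$ and $u$ lie within distance
$Ck/N$ of such a point $\bar u$. Since $\epsilon_N\to0$, uniform
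continuity shows that the left side of \eqref{err} is
$\partial_z\Phi_0(\bar u)+o(1)$. Likewise,
$a(\xi_x)a(\xi_y)/N^{2\alpha}=(\bar u_x\bar u_y)^\alpha+o(1)$. Thus (b)
follows from \eqref{onedge}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Up to an additive constant, the function $NJ_N\,(V^x_N)_\xi$ is the
right side of \eqref{err}. By \eqref{form} and \eqref{harm},
\begin{equation}
\label{split}
M_\star Z_NJ_N\,\mc D_N(V^x_N,F)=\sum_y\Cap_S(x,y)\,K_y
+N^{2\alpha}\sum_{\xi\in E_{N-1}}w(\xi)\,D_S(\theta_\xi,F_\xi)\;,
\end{equation}
where
\[
K_y=\sum_{\xi\in E_{N-1}}w(\xi)\,a(\xi_x)\,a(\xi_y)\,
\{F(\xi+\mf d_x)-F(\xi+\mf d_y)\}\;.
\]
By \eqref{walk} and the Cauchy--Schwarz inequality, the last term of
\eqref{split} is bounded in absolute value by
\[
C\,\Big\{N^{2\alpha-1}\sum_\xi w(\xi)\,e_N(\xi)^2\Big\}^{1/2}
\Big\{N^{2\alpha+1}\sum_\xi w(\xi)\,D_S(F_\xi)\Big\}^{1/2}\;.
\]
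By Lemmata \ref{edge} and \ref{grad} and by \eqref{form}, this is
$o(1)\,\mc D_N(F)^{1/2}$.

We turn to $K_y$. Let $\zeta\in\Omega_{xy}$ agree with $\xi$ outside
$\{x,y\}$. Since $x,y\in S_\star$, we have
$w(\xi)a(\xi_x)a(\xi_y)=w(\zeta)$. For fixed $\zeta$, the sum over
$\xi_x=0,\dots,N-1-|\zeta|$ therefore telescopes, and
\[
K_y=\sum_{\zeta\in\Omega_{xy},\,|\zeta|<N}w(\zeta)\,
\{F(\zeta^x)-F(\zeta^y)\}\;.
\]
By \eqref{path1}, and since $0\le F\le1$,
\[
|F(\zeta^x)-F(N\mf d_x)|\le
\min\Big\{1,\frac{C\,|\zeta|}{w(\zeta)\,N^{1+\alpha}}\Big\}^{1/2}
\big\{1+\mc D_N(F)^{1/2}\big\}\;,
\]
and the same holds with $y$ in place of $x$. The minimum is at most
$1$ and tends to zero for each fixed $\zeta$. By dominated convergence
and \eqref{mass},
\[
K_y=\frac W{\Gamma(\alpha)^2}\,\{F(N\mf d_x)-F(N\mf d_y)\}
+o(1)\,\big\{1+\mc D_N(F)^{1/2}\big\}\;.
\]
It remains to divide \eqref{split} by $M_\star Z_NJ_N$, which
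converges to $M_\star\kappa_\star WI_\alpha/\Gamma(\alpha)$ by Lemma
\ref{vertex}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}
\label{sec6}

For large $N$, Proposition \ref{key} gives
$|\mc D_N(V^x_N,F)|\le C\{1+\mc D_N(F)^{1/2}\}$. Hence, for
$F:E_N\to[0,1]$ and $A\subset S_\star$,
\begin{equation}
\label{apriori}
\mc D_N(F)\le\sum_{x\in A}\mc D_N(V^x_N,F)\quad\text{implies}\quad
\mc D_N(F)\le C\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $H$ be the equilibrium potential between $\ms E_N(S^1_\star)$ and
$\ms E_N(S^2_\star)$. The function $\sum_{x\in S^1_\star}V^x_N$ equals
$1$ on the first set and $0$ on the second. By \eqref{cap},
\[
N^{1+\alpha}\,\Cap_N\big(\ms E_N(S^1_\star),\ms E_N(S^2_\star)\big)
=\mc D_N(H)=\sum_{x\in S^1_\star}\mc D_N(V^x_N,H)\;.
\]
Thus $\mc D_N(H)\le C$ by \eqref{apriori}. Since
$H(N\mf d_y)={\bf 1}\{y\in S^1_\star\}$ for $y\in S_\star$,
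Proposition \ref{key} shows that the right side has the stated limit.
\end{proof}

From now on we assume \eqref{size}, so that \eqref{flat} holds.

\begin{proof}[Proof of {\rm({\bf M1})}]
Let $\xi\in\ms E^x_N$, and let $H$ be the equilibrium potential
between $\{\xi\}$ and $\breve{\ms E}^x_N$. By \eqref{cap},
$\mc D_N(H)=\mc D_N(V^x_N,H)$, so $\mc D_N(H)\le C$ by
\eqref{apriori}. By \eqref{flat}, $H(\eta)=H(\xi)+o(1)=1+o(1)$,
uniformly in $\eta,\xi\in\ms E^x_N$.
\end{proof}

\begin{proof}[Proof of {\rm({\bf M2})}]
Fix $\lambda\ge0$ and distinct $x,y\in S_\star$, and let
$R(x)=\sum_{z\in S_\star\setminus\{x\}}R(x,z)$, which is positive.
With $\tau=T_{\breve{\ms E}^x_N}$, define $U:E_N\to[0,1]$ by
\[
U(\eta)={\bf E}^N_\eta\Big[\exp\Big\{-\frac\lambda{N^{1+\alpha}}
\int_0^\tau{\bf 1}\{\eta^N(s)\in\ms E^x_N\}\,ds\Big\}\,
{\bf 1}\{\eta^N(\tau)\in\ms E^y_N\}\Big]\;.
\]
We claim that
\begin{equation}
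\label{exit}
\max_{\eta\in\ms E^x_N}
\Big|U(\eta)-\frac{R(x,y)}{\lambda+R(x)}\Big|\longrightarrow0\;.
\end{equation}
On $\breve{\ms E}^x_N$ we have $U={\bf 1}_{\ms E^y_N}=V^y_N$. Outside
this set, conditioning on the first jump gives
$N^{1+\alpha}L_NU=\lambda\,{\bf 1}_{\ms E^x_N}U$. Hence, for every $G$
which vanishes on $\breve{\ms E}^x_N$,
\begin{equation}
\label{weak}
\mc D_N(G,U)=-\lambda\sum_{\eta\in\ms E^x_N}
\mu_N(\eta)\,G(\eta)\,U(\eta)\;.
\end{equation}
Take first $G=U-V^y_N$, which equals $U$ on $\ms E^x_N$. The right
side is then nonpositive, so $\mc D_N(U)\le\mc D_N(V^y_N,U)$. By
\eqref{apriori} and \eqref{flat}, $\mc D_N(U)\le C$ and
$U=U(N\mf d_x)+o(1)$ on $\ms E^x_N$. Take next $G=V^x_N$. By
Proposition \ref{key} and Lemma \ref{vertex}, equation \eqref{weak}
becomes
\[
\frac1{\kappa_\star}\big\{R(x)\,U(N\mf d_x)-R(x,y)\big\}
=-\frac\lambda{\kappa_\star}\,U(N\mf d_x)+o(1)\;,
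\]
which proves \eqref{exit}.

Now start the process from $\xi_N\in\ms E^x_N$. Let $\tau_0=0$ and
$Y_0=x$. Inductively, let $\tau_{k+1}$ be the first time after
$\tau_k$ at which the process lies in a well other than
$\ms E^{Y_k}_N$, and let $Y_{k+1}$ be the site of this well. Put
$\sigma_k=N^{-1-\alpha}(\mc T_{\tau_{k+1}}-\mc T_{\tau_k})$. Then
\begin{equation}
\label{steps}
X^N_{tN^{1+\alpha}}=Y_k\quad\text{for}\quad
\sigma_0+\dots+\sigma_{k-1}\le t<\sigma_0+\dots+\sigma_k\;.
\end{equation}
Let $\lambda_k\ge0$, and let $y_0=x,y_1,\dots,y_n\in S_\star$ satisfy
$y_{k+1}\ne y_k$. The strong Markov property at the times $\tau_k$ and
the uniformity in \eqref{exit} give
\[
\lim_{N\to\infty}{\bf E}^N_{\xi_N}\Big[\prod_{k=0}^{n-1}
e^{-\lambda_k\sigma_k}\,{\bf 1}\{Y_{k+1}=y_{k+1}\}\Big]
=\prod_{k=0}^{n-1}\frac{R(y_k,y_{k+1})}{\lambda_k+R(y_k)}\;.
\]
The right side is the same expectation for the successive states and
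holding times of the chain with law $\bb P_x$. By the continuity
theorem for Laplace transforms, $(Y_k,\sigma_k)_{k\ge0}$ converges in
law, in the product topology, to the corresponding sequence for this
chain.

Almost surely, all these sequences have positive holding times with
infinite sum. On the set of such sequences, the map \eqref{steps} from
sequences to paths is continuous for the Skorokhod topology. Indeed,
along a convergent family the first $n$ states are eventually
constant, and the piecewise linear time change which matches the first
$n$ jump times tends to the identity. The continuous mapping theorem
now yields ({\bf M2}).
\end{proof}

\begin{proof}[Proof of {\rm({\bf M3})}]
The expectation in ({\bf M3}) is at most $e^TU(\eta)$, where now
\[
U(\eta)=\int_0^\infty e^{-s}\,
{\bf P}^N_\eta\big[\eta^N(sN^{1+\alpha})\in\Delta_N\big]\,ds\;.
\]
This function takes values in $[0,1]$ and solves
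$U-N^{1+\alpha}L_NU={\bf 1}_{\Delta_N}$. Multiplying by $\mu_NU$ and
summing, we obtain
\[
\sum_{\eta\in E_N}\mu_N(\eta)\,U(\eta)^2+\mc D_N(U)\le
\mu_N(\Delta_N)\;.
\]
By Lemma \ref{vertex}, the right side tends to zero, while
$\mu_N(N\mf d_x)=1/Z_N$ stays bounded away from zero. Hence
$U(N\mf d_x)\to0$ and $\mc D_N(U)\to0$. By \eqref{flat}, $U\to0$
uniformly on $\ms E^x_N$.
\end{proof}

\end{document}
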